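# Short proofs of the time-frequency estimates for the Dirac equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of Trapasso's theorems on the Dirac equation in modulation and Wiener amalgam spaces. The free estimate, including its growth rate, follows from unitarity and finite speed of propagation. For rough unbounded potentials, one Fourier inversion dominates the error made in freezing the coefficients by a convolution. This reduces the problem to a linear ODE with bounded coefficients.

## 1. Results

### Setting

Let $m\ge0$, and let $\alpha_0,\dots,\alpha_d$ be Hermitian $n\times n$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I_n$. The Dirac operator $\mathcal D_m=2\pi m\alpha_0-i\alpha\cdot\nabla$ has symbol $a(\xi)=2\pi(m\alpha_0+\alpha\cdot\xi)$, with the convention $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. On a compact interval $I\ni0$ we consider
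$$
i\partial_t\psi=(\mathcal D_m+P(x)+\sigma_t^{\rm w})\psi,\qquad \psi(0)=\psi_0. \tag{1}
$$
Here $P$ is a matrix function on $\mathbb R^d$, and $\sigma_t^{\rm w}$ is the Weyl operator of a matrix symbol on $\mathbb R^{2d}$. Matrices carry the operator norm.

For $z=(x,\xi)$ and $0\neq\phi\in\mathcal S$, put
$$
\phi_z(y)=e^{2\pi i\xi\cdot(y-x)}\phi(y-x),\qquad
V_\phi f(z)=\langle f,\phi_z\rangle=\int e^{-2\pi i\xi\cdot y}\,\overline{\phi(y)}\,f(x+y)\,dy .
$$
Up to a unimodular factor, this is the usual short-time Fourier transform. Fix a real even $g\in C_c^\infty$ supported in the unit ball, with $\|g\|_2=1$, and write $V=V_g$.

Throughout, $1\le p,q\le\infty$, $r,s\in\mathbb R$ and $\gamma\ge|r|+|s|$. The space $L^p_r$ has weight $\langle\cdot\rangle^r=(1+|\cdot|^2)^{r/2}$. Let
$$
Y=L^q_s(d\xi;L^p_r(dx))\qquad\text{or}\qquad Y=L^q_s(dx;L^p_r(d\xi)).
$$
The space $X=\{f\in\mathcal S'(\mathbb R^d,\mathbb C^n):Vf\in Y\}$, normed by $\|Vf\|_Y$, is $M^{p,q}_{r,s}$ in the first case and $W^{p,q}_{r,s}$ in the second. Let $X_0$ be the closure of $\mathcal S$ in $X$; it is denoted $\mathcal M^{p,q}_{r,s}$ or $\mathcal W^{p,q}_{r,s}$ in [Tr]. Let $Y_0$ be the closure of $C_c$ in $Y$.

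A family $\sigma_t$ is *narrowly continuous* in $M^{\infty,1}_{0,\gamma}(\mathbb R^{2d})$ if it is weakly continuous in $\mathcal S'$ and $\sup_{t,z}|V_\Phi\sigma_t(z,\cdot)|\in L^1_\gamma$ for one, hence every, window $\Phi$.

The operators in (1) are defined on $X_0$ by continuous extension from $\mathcal S$, as justified below. The equation is understood in $\mathcal S'$.

### The theorems

**Theorem A.** *The propagator $U(t)=e^{-it\mathcal D_m}$ is bounded on every $X$. Its norm on $M^{p,q}_{0,s}$ is at most $C(1+|t|)^{d|1/2-1/p|}$.*

**Theorem B.** *Let $P=0$, and let $\sigma_t$ be narrowly continuous in $M^{\infty,1}_{0,\gamma}$. For every $\psi_0\in X_0$, problem (1) has a unique solution $\psi\in C(I,X_0)$, and $\|\psi(t)\|_X\le C_I\|\psi_0\|_X$.*

**Theorem C.** *Let $\sigma_t$ be as in Theorem B. Let $P=L+QI_n$, with $L$ Hermitian, $Q$ real, and all $\partial_jL$ and $\partial_j\partial_kQ$ in $M^{\infty,1}_{0,\gamma}$. Then the conclusion of Theorem B holds for $X=W^{p,q}_{0,s}$, and in particular for $M^p=W^{p,p}_{0,0}$. If $Q=0$, it holds for every $X$.*

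**Theorem D.** *Let $r,s\ge0$, and let $X=M^{p,1}_{0,s}$ or $W^{1,p}_{r,s}$. Let $N:\mathbb C^n\to\mathbb C^n$ be an everywhere absolutely convergent power series in $(\psi,\bar\psi)$, with $N(0)=0$. For $\psi_0\in X$ there is $T=T(\|\psi_0\|_X)>0$ such that*
$$
i\partial_t\psi=\mathcal D_m\psi+N(\psi),\qquad\psi(0)=\psi_0,
$$
*has a unique solution in $C([0,T],X)$. When $X=W^{1,\infty}_{r,s}$, this class is replaced by the space $Z$ of continuous functions of $(t,x)$ with $\sup_t\|\psi(t)\|_X<\infty$.*

These are Theorems 1.1–1.4 of [Tr]. Theorem B needs only the weight $\gamma$, where [Tr] assumes $2\gamma$. Theorem C also allows weights, amalgam spaces and time-dependent $\sigma$.

Two of the statements in [Tr] are false if read literally, and we have corrected them. Counterexamples are in Section 6.

- Theorem 1.3 allows arbitrary complex $L$ and $Q$, although its proof uses [KN], where they are Hermitian and real. We restore that hypothesis, and also show that it suffices for $P-P^*$ to be bounded.
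- Theorem 1.4 asserts norm continuity in $W^{1,\infty}_{r,s}$. This fails even for $N=0$.

### Earlier proofs

Kato and Naumkin [KN] proved unweighted modulation space bounds for smooth potentials, treating $L$ and $Q$ separately. Following Kato, Kobayashi and Ito [KKI], they freeze the coefficients under $V$ and integrate along characteristics.

Trapasso [Tr] derives Theorem A from a convolution theorem for vector-valued amalgams, two multiplier theorems, and a description of $S^0_{0,0}$ by modulation spaces. The growth rate needs a second proof, by frequency-uniform decomposition and Bernstein's inequality. His proof of Theorem B uses Wahlberg's boundedness theorem [W], symplectic covariance, and a strong continuity result of Cordero, Nicola and Rodino [CNR]. For Theorem C he splits the potential into a smooth part and a bounded part, and applies [KN].

Takizawa [Tk] treats rough unbounded potentials on amalgam spaces, including time-dependent scalar ones, which we do not consider. He uses a parametrix in the style of Tataru and [CNR]. His estimates use the splitting lemma, a dilation theorem, repeated integration by parts, and interpolation between four endpoint spaces.

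### What is new

There are two main simplifications.

1. Both parts of Theorem A are read off from one convolution kernel, using only its support and the modulus of its Fourier transform. No multiplier theorem, decomposition or Bernstein inequality is needed.
2. In Theorem C, the rough Taylor remainder is bounded pointwise by Fourier inversion, in (10) and (11). This handles $L$ and $Q$ together, for all exponents at once. It replaces the splitting lemma, the smooth theorem, the dilation theorem, the oscillatory integral estimates and the interpolation.

The other ideas are known. The window $g*g$ is used in [BGOR], and the freezing method is that of [KKI, KN]. Theorem B rests on Gröchenig's identity (6) from [G2], which we rederive. Lemma 1 then replaces the three external results used for it in [Tr]. Theorem D is the standard contraction argument, as in [CN, Tr], and is included for completeness.

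### Tools

We use the following textbook facts [G1, Chapter 11]. The map $V:\mathcal S(\mathbb R^d)\to\mathcal S(\mathbb R^{2d})$ is continuous. The integral $V^*F=\int g_zF(z)\,dz$ converges in $\mathcal S$ when $F$ is rapidly decreasing. Also,
$$
V^*V=\mathrm{Id}\ \text{ on }\mathcal S',\qquad |V_\phi V^*F|\le|V_\phi g|*|F|. \tag{2}
$$
The inequalities of Peetre and Minkowski give, for both choices of $Y$,
$$
\|F(\cdot-w)\|_Y\lesssim\langle w\rangle^\gamma\|F\|_Y,\qquad
\|\omega*F\|_Y\lesssim\|\omega\|_{L^1_\gamma}\|F\|_Y. \tag{3}
$$
Hence different windows give equivalent norms, and $V:X_0\to Y_0$ and $V^*:Y_0\to X_0$ are bounded.

We also use the linear Picard theorem. If $B(t)$ is a uniformly bounded, strongly continuous family of operators on a Banach space, then $i\dot G=B(t)G$ has a unique solution for each $G(0)$. It satisfies $\|G(t)\|\le e^{|t|\sup\|B\|}\|G(0)\|$.

## 2. The free equation

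**Proof of Theorem A.** The Hermitian part of $-ia(\xi+i\eta)$ is $2\pi\alpha\cdot\eta$, which has norm $2\pi|\eta|$. Therefore
$$
|e^{-ita(\xi+i\eta)}|\le e^{2\pi|t||\eta|}.
$$
By the Paley–Wiener–Schwartz theorem [H, Theorem 7.3.1], an entire function with this bound is the Fourier transform of a distribution supported in $\{|y|\le|t|\}$. So $U(t)$ is convolution with such a distribution. This is the classical finite speed of propagation.

Put $R=1+|t|$, $g^\xi(y)=e^{2\pi i\xi\cdot y}g(y)$ and $k_\xi=U(t)(g^\xi I_n)$. Since $e^{-ita(\eta)}$ is unitary for real $\eta$,
$$
\operatorname{supp}k_\xi\subset\{|y|\le R\},\qquad|\widehat{k_\xi}(\eta)|=|\hat g(\eta-\xi)|.
$$
Since $Vf(\cdot,\xi)=g^\xi*f$ and $(g*g)^\xi=g^\xi*g^\xi$, every $f\in\mathcal S'$ satisfies
$$
V_{g*g}(U(t)f)(\cdot,\xi)=k_\xi*Vf(\cdot,\xi). \tag{4}
$$
Now $\|k_\xi\|_\infty\le\|\hat g\|_1$, so
$$
|V_{g*g}(U(t)f)(x,\xi)|\le\|\hat g\|_1\int_{|y|\le R}|Vf(x-y,\xi)|\,dy .
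$$
By (3), $U(t)$ has norm $O(R^{d+\gamma})$ on every $X$.

For the growth rate, Cauchy–Schwarz and Plancherel give
$$
\|k_\xi\|_1\lesssim R^{d/2}\|k_\xi\|_2\lesssim R^{d/2}.
$$
Thus convolution with $k_\xi$ has norm $O(R^{d/2})$ on $L^1$ and $L^\infty$, and norm at most $\|\hat g\|_\infty$ on $L^2$. By Riesz–Thorin, its norm on $L^p$ is $O(R^{d|1/2-1/p|})$, uniformly in $\xi$. Apply this to (4) and take the $L^q_s(d\xi)$ norm. ∎

**Continuity in time.** We have $|e^{-ita(\eta)}-I_n|\lesssim\min(1,|t|\langle\eta\rangle)$. For $|t|\le1$, the same argument therefore gives
$$
|V_{g*g}(U(t)f-f)(x,\xi)|\lesssim\min(1,|t|\langle\xi\rangle)\int_{|y|\le2}|Vf(x-y,\xi)|\,dy. \tag{5}
$$
Taking $f\in\mathcal S$ and using density, we see that the group $U(t)$ is strongly continuous on $X_0$. By dominated convergence, it is also strongly continuous on $M^{p,1}_{0,s}$ for $p\le\infty$, and on $W^{1,p}_{r,s}$ for $p<\infty$.

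## 3. Bounded potentials

Call a matrix kernel $\kappa_t(z,w)$ *dominated* if it is continuous in $(t,z,w)$ and $|\kappa_t(z,w)|\le\omega(z-w)$ for some $\omega\in L^1_\gamma(\mathbb R^{2d})$.

**Lemma 1.** *The integral operators $K_t$ defined by a dominated kernel are uniformly bounded and strongly continuous on $Y_0$.*

*Proof.* They are uniformly bounded on $Y$ by (3). Multiply the kernel by $\chi(\varepsilon(z-w))$, where $\chi\in C_c$ and $\chi(0)=1$. By (3), this changes $K_t$ by $o(1)$ in operator norm as $\varepsilon\to0$, uniformly in $t$. So it suffices to treat the truncated kernel. In that case, for $F\in C_c$, the function $K_tF(z)$ is continuous and compactly supported in $(t,z)$. Hence $t\mapsto K_tF$ is continuous into $Y_0$, and density finishes the proof. ∎

**Proof of Theorem B.** The Weyl operator is defined entrywise by $\langle\sigma^{\rm w}f,\varphi\rangle=\langle\sigma,\operatorname{Wig}(\varphi,f)\rangle$, where
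$$
\operatorname{Wig}(\varphi,f)(u,\eta)=\int e^{-2\pi iy\cdot\eta}\,\varphi(u+\tfrac y2)\,\overline{f(u-\tfrac y2)}\,dy .
$$
Let $z=(x,\xi)$, $w=(x',\xi')$, $\Phi=\operatorname{Wig}(g,g)$ and $J(x,\xi)=(\xi,-x)$. The substitution $y\mapsto y+x-x'$ gives
$$
\operatorname{Wig}(g_z,g_w)(\zeta)=c\,e^{2\pi iJ(z-w)\cdot\zeta}\,\Phi\big(\zeta-\tfrac{z+w}2\big),
$$
where $c=c(z,w)$ has modulus one. Hence
$$
|\langle\sigma_t^{\rm w}g_w,g_z\rangle|=\big|V_\Phi\sigma_t\big(\tfrac{z+w}2,J(z-w)\big)\big|. \tag{6}
$$
The matrix on the left is the kernel of $S_t=V\sigma_t^{\rm w}V^*$. It is jointly continuous by Banach–Steinhaus, and it is dominated by (6) and narrow continuity. By Lemma 1, $S_t$ is uniformly bounded and strongly continuous on $Y_0$. The same then holds for $\sigma_t^{\rm w}=V^*S_tV$ on $X_0$.

A curve $\psi\in C(I,X_0)$ solves (1) if and only if $G(t)=U(-t)\psi(t)$ solves
$$
i\dot G=U(-t)\sigma_t^{\rm w}U(t)\,G,\qquad G(0)=\psi_0.
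$$
The right side is continuous in $X_0$, so the derivative may equivalently be taken in $\mathcal S'$ or in $X_0$. Picard's theorem completes the proof. ∎

## 4. Unbounded potentials

Assume the hypotheses of Theorem C, and put
$$
H=\mathcal D_m+P,\qquad h(z)=a(\xi)+P(x),\qquad v(x)=\frac{\nabla Q(x)}{2\pi},\qquad A=h(z)+iv(x)\cdot\nabla_\xi .
$$

**Lemma 2.** *There is an operator $K$ with dominated kernel such that*
$$
VHf=AVf+KVf\qquad(f\in\mathcal S). \tag{7}
$$

*Proof.* In the integral defining $VHf$, move the derivative off $f$, and observe that a factor $y$ acts as $\frac i{2\pi}\nabla_\xi$. This gives
$$
(VHf-AVf)(z)=\int e^{-2\pi i\xi\cdot y}\rho_x(y)f(x+y)\,dy, \tag{8}
$$
where
$$
\rho_x(y)=i\alpha\cdot\nabla g(y)+\big[P(x+y)-P(x)-y\cdot\nabla Q(x)\,I_n\big]g(y).
$$
Insert $f=\int g_wVf(w)\,dw$ in (8). We obtain (7) with the kernel
$$
\kappa(z,w)=\int e^{-2\pi i\xi\cdot y}\rho_x(y)g_w(x+y)\,dy,\qquad
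|\kappa(z,w)|=|V\rho_x(x'-x,\xi-\xi')|, \tag{9}
$$
where $w=(x',\xi')$. We need a majorant for $|V\rho_x|$ that lies in $L^1_\gamma$ and does not depend on $x$.

The term $i\alpha\cdot\nabla g$ is a fixed Schwartz function. By Taylor's formula, the rest of $\rho_x$ is
$$
\sum_j\int_0^1\partial_jL(x+\theta y)\,y_jg(y)\,d\theta
+I_n\sum_{j,k}\int_0^1(1-\theta)\,\partial_j\partial_kQ(x+\theta y)\,y_jy_kg(y)\,d\theta .
$$
So consider $b(x+\theta y)\phi(y)$, where $b\in M^{\infty,1}_{0,\gamma}$, $0\le\theta\le1$, and $\phi$ is smooth and supported in the unit ball.

Choose a real $\chi\in C_c^\infty$ equal to $1$ on that ball. By hypothesis, $\beta(\eta)=\sup_x|V_\chi b(x,\eta)|$ belongs to $L^1_\gamma$. Since $V_\chi b(x,\cdot)$ is the Fourier transform of $\chi\,b(x+\cdot)$,
$$
b(x+y)=\int V_\chi b(x,\eta)\,e^{2\pi i\eta\cdot y}\,d\eta\qquad(|y|\le1). \tag{10}
$$
In particular $b$ is bounded and continuous. Thus $L\in C^1$ and $Q\in C^2$, which justifies the computations above and shows that $\kappa$ is continuous.

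Replace $y$ by $\theta y$ in (10), multiply by $\phi(y)$, and apply $V$:
$$
\big|V[b(x+\theta\,\cdot)\phi](w)\big|\le\int\beta(\eta)\,\big|V\phi\big(w-(0,\theta\eta)\big)\big|\,d\eta. \tag{11}
$$
The right side does not depend on $x$. Its $L^1_\gamma$ norm is at most $C\|\beta\|_{L^1_\gamma}\|V\phi\|_{L^1_\gamma}$, uniformly in $\theta$. Integrating in $\theta$ gives the required majorant. ∎

The proof also shows that $|h(z)|\lesssim\langle z\rangle^2$ and $|v(x)|\lesssim\langle x\rangle$.

**Proof of Theorem C.** The adjoint kernel $\kappa(w,z)^*$ is dominated too, so $K$ and $K^*$ are bounded on $Y_0$. For $\varphi\in\mathcal S$ and continuous, rapidly decreasing $F$, the symmetry of $H$ and (7) give
$$
\langle HV^*F,\varphi\rangle=\langle F,AV\varphi\rangle+\langle K^*F,V\varphi\rangle. \tag{12}
$$
The right side is continuous in $F\in Y_0$, because $V\varphi$ and $AV\varphi$ decrease rapidly. Taking $F=Vf$ shows that $H$ extends continuously from $\mathcal S$ to a map $X_0\to\mathcal S'$. By density, (7) then holds on $X_0$ and (12) holds on $Y_0$.

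*The frozen flow.* Put $z_t=(x,\xi-tv(x))$. Let $u_t(z)$ solve the matrix ODE
$$
i\dot u_t=h(z_t)u_t,\qquad u_0=I_n.
$$
It is continuous in $(t,z)$, and it is unitary because $h$ is Hermitian. Define $E_t$ by
$$
(E_tF)(z_t)=u_t(z)F(z),\qquad\text{so that}\qquad (E_t^{-1}F)(z)=(E_t^*F)(z)=u_t(z)^*F(z_t).
$$

The shear $z\mapsto z_t$ preserves the norm of $Y$. Indeed, either $Q=0$ and the shear is the identity, or the inner norm of $Y$ is the unweighted $L^p(d\xi)$ norm. Thus $E_t$ and $E_t^*$ are isometries of $Y_0$. They are strongly continuous, as one sees on $C_c$. For any $C^1$ function $F(t,z)$, the chain rule gives, pointwise,
$$
i\partial_t(E_t^*F)=E_t^*(i\partial_tF-AF). \tag{13}
$$

*Existence and the estimate.* By Picard's theorem, solve
$$
i\dot G=E_t^*(K^*+S_t)E_t\,G,\qquad G(0)=V\psi_0,
$$
in $Y_0$. Put $F=E_tG$ and $\psi=V^*F$. Then $\psi\in C(I,X_0)$, $\psi(0)=\psi_0$, and
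$$
\|\psi(t)\|_X\le Ce^{C|t|}\|\psi_0\|_X.
$$

To verify the equation, let $\varphi\in\mathcal S$. We have $\langle\psi,\varphi\rangle=\langle G,E_t^*V\varphi\rangle$, and (13) gives $i\partial_t(E_t^*V\varphi)=-E_t^*AV\varphi$. Both $E_t^*V\varphi$ and this derivative are continuous in $(t,z)$. They decrease rapidly in $z$, uniformly on $I$, since $\langle z_t\rangle\asymp\langle z\rangle$. The product rule therefore applies, and together with (12) it gives
$$
i\frac d{dt}\langle\psi,\varphi\rangle
=\langle(K^*+S_t)F,V\varphi\rangle+\langle F,AV\varphi\rangle
=\langle(H+\sigma_t^{\rm w})\psi,\varphi\rangle .
$$

*Uniqueness.* Let $\psi\in C(I,X_0)$ solve (1) with $\psi_0=0$, and put $F=V\psi$. Testing (1) against $g_z$ shows that $F$ is $C^1$ in $(t,z)$. By (7),
$$
i\partial_tF-AF=(K+S_t)F.
$$
Integrate (13) in time and take $Y$ norms:
$$
\|F(t)\|_Y\le C\,\Big|\int_0^t\|F(\tau)\|_Y\,d\tau\Big| .
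$$
Gronwall's inequality gives $F=0$. ∎

**Remark (complex coefficients).** Theorem C remains true for complex $L$ and $Q$ if $P-P^*$ is bounded. Let $P'=L'+Q'I_n$ be the anti-Hermitian part of $P$. For $|y|\le1$, Taylor's formula gives
$$
y\cdot\nabla Q'(x)\,I_n=P'(x+y)-P'(x)+O(1),
$$
so $\nabla Q'$ is bounded. Hence $g(y)P'(x+y)$ is a sum of the Taylor remainders treated in Lemma 2 and of the functions $g$ and $y_jg$ with bounded coefficients.

As in (9), $VP'=K'V$ for an operator $K'$ with dominated kernel. Thus $P'$ is bounded on $X_0$. We may add it to $\sigma_t^{\rm w}$, since the proof of Theorem C used only the boundedness and strong continuity of that family.

## 5. The nonlinear equation

**Proof of Theorem D.** By (2), $|Vf|\le|Vg|*|Vf|$. Hölder's inequality in $x$ then gives
$$
M^{p,1}_{0,s}\hookrightarrow M^{\infty,1}_{0,s},\qquad W^{1,p}_{r,s}\hookrightarrow W^{1,\infty}_{r,0}.
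$$
By Fourier inversion, both spaces embed in the bounded continuous functions. For scalar $f_1,f_2$ in either space,
$$
V_{g^2}(f_1f_2)(x,\cdot)=Vf_1(x,\cdot)*Vf_2(x,\cdot).
$$
Young's inequality in $\xi$ and the embeddings yield $\|f_1f_2\|_X\lesssim\|f_1\|_X\|f_2\|_X$. Also $\|\bar f\|_X=\|f\|_X$. Summing the power series shows that $N:X\to X$ is Lipschitz on bounded sets.

Suppose first that $X\ne W^{1,\infty}_{r,s}$. By Section 2, $U(t)$ is strongly continuous on $X$, and $C_1=\sup_{|t|\le1}\|U(t)\|$ is finite. Consider the map
$$
\psi\mapsto U(t)\psi_0-i\int_0^tU(t-\tau)N(\psi(\tau))\,d\tau .
$$
It is a contraction of the ball of radius $2C_1\|\psi_0\|_X$ in $C([0,T],X)$, provided $T$ is small in terms of $\|\psi_0\|_X$. Gronwall's inequality gives uniqueness in the whole class.

For $X=W^{1,\infty}_{r,s}$, the same argument works in the Banach space $Z$, once we check that the map preserves $Z$. Let $f\in X$. By finite speed of propagation, $U(t)f$ agrees locally in $(t,x)$ with $U(t)(\chi f)$ for a cutoff $\chi$. Since $\widehat{\chi f}\in L^1$, it is continuous in $(t,x)$.

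The Duhamel integrand is therefore bounded and, for each $\tau$, continuous in $(t,x)$. It is continuous in $\tau$ with values in $\mathcal S'$, so its point values are measurable in $\tau$. Its integral is continuous in $(t,x)$ by dominated convergence. Minkowski's inequality gives the same bound in $X$ as before. ∎

## 6. Why the two corrections are needed

Take $d=1$, $m=0$, $\sigma=0$, and a unit vector $\mathbf e$ with $\alpha_1\mathbf e=\mathbf e$.

**Complex potentials.** The potential $P(x)=ixI_n$ satisfies the derivative hypotheses of Theorem C, whether it is regarded as $L$ or as $QI_n$. For $0\ne\phi\in C_c^\infty$, the solution with datum $\phi\,\mathbf e$ is
$$
\psi(t,x)=e^{tx-t^2/2}\phi(x-t)\,\mathbf e .
$$
Translating $\phi$ by $c$ preserves its $M^{p,q}$ norm and multiplies that of $\psi(t)$ by $e^{tc}$. So for $t\ne0$ the propagator is unbounded on every $\mathcal M^{p,q}$.

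**Continuity in $W^{1,\infty}$.** Let $N=0$ and $\psi_0(x)=e^{i\pi x^2}\mathbf e$. Then $|V\psi_0(x,\xi)|$ is a rapidly decreasing function of $\xi-x$, so $\psi_0\in W^{1,\infty}_{0,0}$. The free solution is $\psi_0(x-t)$, and $\|\psi(t)-\psi_0\|_\infty=2$ for every $t\neq0$. Since $W^{1,\infty}_{0,0}\hookrightarrow L^\infty$, the solution is not norm continuous in $W^{1,\infty}_{0,0}$.
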